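\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Universal Decoders for Routing in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A routing labeling of a tree allows a fixed decoder to find the first edge of the path between two vertices from their labels alone. The shortest labels that serve all $n$-vertex trees have been sought since the work of Fraigniaud and Gavoille and of Thorup and Zwick in 2001. An upper bound of Gawrychowski, Janczewski, and {\L}opusza\'nski and a recent lower bound of Li determine the second-order term of the optimal length up to a constant factor. We determine this term asymptotically: the optimal length is $\log_2 n+\left(\frac{\ln 2}{2}+o(1)\right)(\log_2\log_2 n)^2$ bits. We also find how the answer changes when every vertex has at most $d$ children. In particular, $\log_2 n+O(\log\log n)$ bits suffice if and only if $d$ is at most polylogarithmic in $n$. A decoder resembles a flexible version of the supertrees of Defant, Kravitz, and Sah. The proofs rest on a covering problem for integer partitions.
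\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}\label{subsec:background}

A labeling scheme gives each vertex of a graph a binary string in such a way that some fixed question about two vertices can be answered from their strings. Kannan, Naor, and Rudich \cite{KNR} observed that schemes for adjacency are equivalent to induced-universal graphs, and other labeling problems can likewise be regarded as searches for small universal objects. For trees on $n$ vertices, several basic questions can be answered with about $\log_2 n$ bits, so it is the second-order term that tells them apart. Adjacency requires $\log_2 n+O(1)$ bits \cite{ADK}, while ancestry requires $\log_2 n+\Theta(\log\log n)$ bits \cite{ABR,DKR,FK}.

This paper concerns routing, where the question is which edge a message should take in order to approach its destination. We work in the \emph{designer-port} model, in which the edges at each vertex may be numbered at the time when the labels are chosen. Fraigniaud and Gavoille \cite{FG} found labels with $O(\log n)$ bits, and Thorup and Zwick \cite{TZ} found labels with $(1+o(1))\log_2 n$ bits as a step toward routing in general networks. Gawrychowski, Janczewski, and {\L}opusza\'nski \cite{GJL} asked for the asymptotics of the second-order term. They proved that it is $O((\log\log n)^2)$ in general and $O(\log\log n)$ for trees of bounded degree. Very recently, Li \cite{Li} proved the lower bound $\Omega((\log\log n)^2)$ for general trees. Our aim is to close the constant-factor gap that remains, and to do so for every superpolylogarithmic bound on the degrees.

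A related problem appears in the work of Defant, Kravitz, and Sah \cite{DKS} on \emph{supertrees}, which are rooted plane trees that contain all trees of a given size and type. Their constructions, which have a precursor in \cite{GL}, reserve a list of slots at the root or along a spine and fill each slot with a smaller supertree. The list must accommodate every possible list of subtree sizes. Universal lists also drive their lower bounds for noncontiguous containment, by way of the universal layered permutations of Albert, Engen, Pantone, and Vatter \cite{AEPV}. We will see that a routing decoder behaves like a supertree with one extra freedom: a vertex may choose among several lists of slots, one for each label that it could receive. The problem is to measure exactly what this freedom is worth.

\subsection{Main Definitions and Terminology}\label{subsec:definitions}

Logarithms without a subscript are natural. All trees are rooted, and a \emph{$[d]$-tree} is a tree in which no vertex has more than $d$ children. We borrow this name from \cite{DKS}, although the order of the children plays no role here.

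A \emph{decoder} is a function $D\colon\Omega\times\Omega\to\mathbb Z_{\geq0}$, where $\Omega$ is a finite set of \emph{labels}. A \emph{port numbering} of a tree $T$ assigns, at each vertex with $r$ children, the \emph{ports} $1,\ldots,r$ to the edges leading to the children and the port $0$ to the edge leading to the parent. We say that $D$ \emph{routes} $T$ if there are a port numbering and a map $\varphi$ from the vertices of $T$ to $\Omega$ such that
\begin{equation}\label{eq:routing}
D(\varphi(u),\varphi(u'))\text{ is the port at $u$ of the first edge of the path from $u$ to $u'$}
\end{equation}
for all distinct vertices $u,u'$. Let $N_d(n)$ be the least number of labels of a decoder that routes every $[d]$-tree with at most $n$ vertices, and let $N(n)=N_n(n)$. The optimal label length is then $\lceil\log_2N_d(n)\rceil$ bits; allowing strings of unequal lengths saves at most one bit.

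A \emph{partition} is a finite nonincreasing sequence $x=(x_1,x_2,\ldots)$ of positive integers, called its \emph{parts}, and a \emph{table} is any finite sequence of nonnegative integers. We extend both kinds of sequence by zeros and write $|x|=\sum_ix_i$. We say that $g$ \emph{covers} $x$, and write $x\subseteq g$, if $x_i\leq g_i$ for all $i$. For two partitions this is containment of Young diagrams, and it holds whenever the parts of $x$ can be matched injectively to weakly larger parts of $g$.

\subsection{Main Results}

For integers $n\geq16$ and $2\leq d\leq n$, put
\[U=\log\log n\qquad\text{and}\qquad\lambda=\log\left(\frac{\log d}{\log\log n}\right).\]
Note that $U\geq1$ and $\lambda\leq U$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a number $\lambda_0$ such that, whenever $\lambda\geq\lambda_0$,
\[(1-\varepsilon)\,\lambda\left(U-\frac\lambda2\right)\leq\log\frac{N_d(n)}{n}\leq(1+\varepsilon)\,\lambda\left(U-\frac\lambda2\right).\]
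\end{theorem}

The theorem has the following consequences as $n\to\infty$, where $d$ may depend on $n$.

\begin{enumerate}[(I)]
\setlength{\itemsep}{8pt}
\item We have $N(n)=n(\log n)^{(\frac12+o(1))\log\log n}$. Equivalently, the optimal length of routing labels for $n$-vertex trees is
\[\log_2n+\left(\frac{\log2}{2}+o(1)\right)(\log_2\log_2n)^2.\]
\item If $\log d=(\log n)^{\alpha+o(1)}$ with $0<\alpha\leq1$, then $N_d(n)=n(\log n)^{(\alpha-\alpha^2/2+o(1))\log\log n}$.
\item The $[d]$-trees have routing labels of length $\log_2n+O(\log\log n)$ if and only if $d\leq(\log n)^{O(1)}$.
\end{enumerate}

Indeed, $\lambda=(\alpha+o(1))U$ in (II), and (I) is the case $d=n$. For (III), observe that $d\leq(\log n)^{O(1)}$ exactly when $\lambda$ is bounded above. In that case we may increase $d$ until $\lambda$ is bounded and at least $\lambda_0$; this cannot decrease $N_d(n)$, and the upper bound becomes $O(U)$. The converse follows from the lower bound and the inequality
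\begin{equation}\label{eq:mainterm}
\lambda(U-\lambda/2)\geq\lambda U/2.
\end{equation}

The order of magnitude of the second-order term in (I) is due to \cite{GJL,Li}. What is new is its coefficient, in both the upper and the lower bound, along with the dependence on $d$. Our proofs do not use the theorems of those papers, although our decoder follows the layout in \cite{GJL}. The upper bound uses distinct labels and numbers the children in order of decreasing subtree size. The lower bound holds even if labels may repeat, ports may be arbitrary distinct integers, and messages travel only from ancestors to descendants. Part of our decoder comes from a probabilistic argument, and we make no claim about its running time.

Here is an informal account of the coefficient $\frac12$. A vertex whose subtree has been allotted $X$ labels can choose among at most $X$ tables for dividing those labels among its children. Write $L=\log X$. In Section~\ref{sec:partitions}, we show that with this many tables the unavoidable relative waste is about $(\log L)/L$ for each unit by which the logarithm of the subtree size drops. In Section~\ref{sec:trees}, we show that this waste accumulates from the leaves to the root, giving $\int_1^{\log n}(\log L)\,dL/L=\frac12(\log\log n)^2$.

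\section{Partitions}\label{sec:partitions}

For the rest of the paper, fix $0<\varepsilon\leq\frac1{10}$. Implied constants, and the meaning of ``sufficiently large,'' depend only on $\varepsilon$. The letter $X$ always denotes a positive integer, and $L=\log X$. When a parameter $S\leq\log L$ is present, $o(\cdot)$ refers to the limit $S\to\infty$ and is uniform in all other parameters. Note that $L\geq e^S$ tends to infinity with $S$.

\subsection{Lower bounds}

We want a random partition that no fixed table of slightly larger size is likely to cover. Let $c(f)$ be the number of distinct part sizes of a partition $f$, which is also the number of corners of its Young diagram. The following identity comes from taking the extremal points of a random set, as in Hammersley's process (see \cite{AD}).

\begin{lemma}\label{lem:corners}
For every partition $g$ and every $0<\beta<1$, we have
\[\sum_{f\subseteq g}\beta^{c(f)}(1-\beta)^{|g|-|f|}=1,\]
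where the sum is over partitions $f$, including the empty one.
\end{lemma}

\begin{proof}
Mark each cell of the diagram of $g$ independently with probability $\beta$. The smallest Young diagram containing all marked cells equals $f$ if and only if every corner of $f$ is marked and no cell outside $f$ is marked. The summand is the probability of this event.
\end{proof}

Given $X$ and $S$, define
\begin{equation}\label{eq:parameters}
\gamma=(1-5\varepsilon)\frac SL,\qquad k_0=2\log L,\qquad k_1=k_0e^{(1-\varepsilon)S}.
\end{equation}
If $S\leq\log L$, then $k_1\leq2L^{1-\varepsilon}\log L$, and so
\begin{equation}\label{eq:small}
k_1=o(L)\qquad\text{and}\qquad\gamma k_1=o(1).
\end{equation}

\begin{proposition}\label{prop:hard}
If $S$ is sufficiently large and $S\leq\log L$, then there is a random partition $x$ with the following properties.
\begin{enumerate}[(a)]
\item It always has at least two parts, and its parts lie in $[Xe^{-k_1},X/L^2]$.
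\item It always satisfies $\sum_ix_i\left(1+\gamma\log(X/x_i)\right)\leq X$, where the sum is over the parts.
\item For every partition $g$ with $|g|\leq X+X/L$, we have $\Prob(x\subseteq g)\leq X^{-1-2\varepsilon}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be the set of integers in $[Xe^{-k_1},Xe^{-k_0}]$. Its largest element is $y_0=\lfloor X/L^2\rfloor$, and its elements exceed $X^{1/2}$ by \eqref{eq:small}. Put $w(y)=y\log(X/y)$, and for a partition $f$ with parts in $Y$, let $W(f)$ be the sum of $w$ over the parts. Set
\[\beta=\frac{10}{X\gamma^2k_0}=o(1)\qquad\text{and}\qquad q=1-\beta.\]
Choose a partition $f$ with parts in $Y$ with probability $\beta^{c(f)}q^{\gamma W(f)}/Z$, where $Z$ is the normalizing constant. As in Fristedt's model \cite{Fristedt}, the multiplicities of the part sizes are independent. If $r_y=q^{\gamma w(y)}$, then multiplicity $0$ of the size $y$ has weight $1$, and multiplicity $m\geq1$ has weight $\beta r_y^m$.

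We first estimate $Z$. The function $w$ is increasing on $(0,X/e]$, so for $y\in Y$ we have $\beta\gamma w(y)\leq\beta\gamma Xk_0/L^2=10/(\gamma L^2)=o(1)$. Hence $1-r_y=(1+o(1))\beta\gamma w(y)$. We also have $\gamma w(y)\geq\gamma X^{1/2}\to\infty$. Comparing sums of monotone functions with integrals gives
\[\sum_{y\in Y}\frac1{w(y)}=\log\frac{k_1}{k_0}+o(1)=(1-\varepsilon)S+o(1)\qquad\text{and}\qquad\sum_{y\in Y}\frac y{w(y)^2}\leq\frac{1+o(1)}{k_0}.\]
Since $(1-\varepsilon)/(1-5\varepsilon)>1+4\varepsilon$, it follows that
\begin{equation}\label{eq:Zlower}
\log Z=\sum_{y\in Y}\log\left(1+\frac{\beta r_y}{1-r_y}\right)=(1+o(1))\sum_{y\in Y}\frac1{\gamma w(y)}\geq(1+3\varepsilon)L.
\end{equation}
Similarly,
\[\E|f|\leq\sum_{y\in Y}\frac{y\beta r_y}{(1-r_y)^2}\leq\frac{1+o(1)}{\beta\gamma^2k_0}\leq\frac X8.\]
Thus $|f|\leq X/4$ with probability at least $\frac12$. From now on we condition on this event, which at most doubles the probability of each $f$.

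By \eqref{eq:small}, we now have $|f|+\gamma W(f)\leq X/2$ and $y_0+\gamma w(y_0)\leq2X/L^2$. Let $j$ be the largest integer such that
\[|f|+\gamma W(f)+j\bigl(y_0+\gamma w(y_0)\bigr)\leq X,\]
and obtain $x$ from $f$ by adding $j$ parts equal to $y_0$. Then $2\leq j\leq2L^2$, and (a) and (b) hold. Because $j$ is maximal and $jw(y_0)\leq X\log(X/y_0)\leq X(k_0+1)$, we also have
\begin{equation}\label{eq:maximal}
X-jy_0-|f|\leq\gamma W(f)+\gamma X(k_0+1)+2X/L^2.
\end{equation}

It remains to prove (c). Let $g^{(j)}$ be the partition obtained by deleting the $j$ largest parts of $g$. If $x\subseteq g$, then $f\subseteq g^{(j)}$, and each deleted part is at least $y_0$. In this case \eqref{eq:maximal} and the inequality $\gamma\geq1/L$ give
\[|g^{(j)}|-|f|\leq X+X/L-jy_0-|f|\leq\gamma W(f)+2\gamma Xk_0.\]
Summing over the possible values of $j$ and applying Lemma~\ref{lem:corners}, we get
\[\Prob(x\subseteq g)\leq\frac{2q^{-2\gamma Xk_0}}{Z}\sum_{2\leq j\leq2L^2}\ \sum_{f\subseteq g^{(j)}}\beta^{c(f)}q^{|g^{(j)}|-|f|}\leq\frac{4L^2q^{-2\gamma Xk_0}}{Z}.\]
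Finally, $q^{-2\gamma Xk_0}\leq\exp(4\beta\gamma Xk_0)=\exp(40/\gamma)=X^{o(1)}$, so (c) follows from \eqref{eq:Zlower}.
\end{proof}

\subsection{Upper bounds}

We now construct small families of tables that cover all partitions with little waste. The waste will be compared with the quantity
\[V(x)=\sum_{i\geq1}x_i\log(i+1).\]
We use the notation $V(g)$, $|g|$, and $x\subseteq g$ for real sequences $g$ as well. Let $v(h)=\sum_{i=1}^h\log(i+1)$. We will need the bounds
\begin{equation}\label{eq:v}
v(h)\geq h/2,\qquad v(h)\geq h(\log h-1),\qquad v(h)\geq\tfrac h2\log(h+1).
\end{equation}
The second follows from $h!\geq(h/e)^h$, and the third follows by pairing the terms $i$ and $h+1-i$.

The next lemma is the source of the sharp constant. It is a random coding argument in the manner of Shannon \cite{Shannon}, and it uses a continuous counterpart of Lemma~\ref{lem:corners} in which the diagram grows instead of shrinking.

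\begin{lemma}\label{lem:sharp}
Let $X$ be sufficiently large, let $a$ be a positive integer, and let $R\leq L$ satisfy $\log(a+1)\leq\varepsilon R$. Put $Z=\prod_{h=1}^a(1+R/v(h))$. There is a family of at most $aL^4Z$ tables of length $a$ such that every partition $x$ with at most $a$ parts and $1\leq|x|\leq X$ is covered by a member $g$ with
\[|g|-|x|\leq(1+3\varepsilon)V(x)/R.\]
\end{lemma}

\begin{proof}
Let $\Theta$ be the geometric progression with first term $1/(8aL)$ and ratio $1+\varepsilon$, stopped at its first term that is at least $X$. Since $a\leq X^\varepsilon$, we have $|\Theta|=O(L)$.

Fix $x$, and let $B=V(x)/((1-\varepsilon)R)$. From $\log2\leq V(x)\leq X\log(a+1)$ we obtain $1/(2L)<B\leq X/9$. Call a real sequence $g_1\geq\cdots\geq g_a\geq0$ \emph{good for $x$} if $x\subseteq g$ and $B\leq|g|-|x|\leq(1+\varepsilon)B$.

We begin by producing a good sequence in a way that depends on $x$. Let $E_1,\ldots,E_a$ be independent exponential random variables of mean $1$. For $\tau>0$, define
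\[g^\tau_i=\min_{j\leq i}(x_j+\tau E_j)\quad(1\leq i\leq a)\qquad\text{and}\qquad\Delta(\tau)=|g^\tau|-|x|.\]
Each difference $g_i^\tau-x_i$ is a minimum of affine functions of $\tau$ with nonnegative coefficients. Therefore $x\subseteq g^\tau$ and $\Delta((1+\varepsilon)\tau)\leq(1+\varepsilon)\Delta(\tau)$. Moreover, $\tau E_1\leq\Delta(\tau)\leq\tau\sum_jE_j$. With probability at least $1-\frac19-\frac14>\frac12$, we have $E_1\geq\frac19$ and $\sum_jE_j\leq4a$. When this happens, $\Delta$ is less than $B$ at the first term of $\Theta$ and at least $B$ at the last, so the least $\tau\in\Theta$ with $\Delta(\tau)\geq B$ gives a good sequence. Hence there is a nonrandom $\tau\in\Theta$, depending on $x$, such that
\begin{equation}\label{eq:good}
\Prob(g^\tau\text{ is good for }x)\geq\frac1{2|\Theta|}.
\end{equation}

Next, we compare the law of $g^\tau$ with a law that does not depend on $x$. Describe a sequence $g_1\geq\cdots\geq g_a\geq0$ by its gaps $z_h=g_h-g_{h+1}\geq0$, where $g_{a+1}=0$. Let $\mu_\tau$ be the product measure in which $z_h$ has measure $\delta_0+\tau^{-1}dz$ for $h<a$ and $z_a$ has measure $\tau^{-1}dz$; here $\delta_0$ is the unit mass at $0$. Equivalently, on the sequences with a given set $J=\{1\}\cup\{2\leq i\leq a:g_i<g_{i-1}\}$, the measure $\mu_\tau$ is $\tau^{-|J|}$ times Lebesgue measure in the coordinates $(g_i)_{i\in J}$.

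The entry $g_1^\tau$ has density $\tau^{-1}e^{-(g_1-x_1)/\tau}$ on $[x_1,\infty)$. Given the earlier entries, $g_i^\tau$ repeats the value $g_{i-1}$ with probability $e^{-(g_{i-1}-x_i)/\tau}$, and the rest of its law has density $\tau^{-1}e^{-(g_i-x_i)/\tau}$ on $[x_i,g_{i-1})$. Multiplying these factors shows that $g^\tau$ has density $e^{-(|g|-|x|)/\tau}$ with respect to $\mu_\tau$ on the set $\{g:x\subseteq g\}$.

On the other hand, $V(g)=\sum_hv(h)z_h$, so
\[\int e^{-V(g)/(R\tau)}\,d\mu_\tau(g)=\frac R{v(a)}\prod_{h<a}\left(1+\frac R{v(h)}\right)\leq Z.\]
Let $Q_\tau$ be the probability measure whose density with respect to $\mu_\tau$ is proportional to $e^{-V(g)/(R\tau)}$. If $g$ is good for $x$, then
\[V(g)\leq V(x)+(|g|-|x|)\log(a+1)\leq(1-\varepsilon)RB+\varepsilon R(|g|-|x|)\leq R(|g|-|x|).\]
On the good sequences, the density of $Q_\tau$ is thus at least $1/Z$ times the density of $g^\tau$. Let $Q$ be the average of the measures $Q_\tau$ over $\tau\in\Theta$. By \eqref{eq:good}, for every $x$, a sample from $Q$ is good for $x$ with probability at least $1/(2|\Theta|^2Z)$.

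Take $\lfloor aL^4Z\rfloor$ independent samples from $Q$. There are at most $(X+1)^a$ partitions $x$ to consider, so the probability that one of them has no good sample is at most $(X+1)^a\exp(-\Omega(aL^2))<1$. Fix an outcome in which every $x$ has a good sample, and round all entries down to integers. Rounding preserves the relation $x\subseteq g$, and $(1+\varepsilon)B\leq(1+3\varepsilon)V(x)/R$.
\end{proof}

The hypothesis on $a$ keeps Lemma~\ref{lem:sharp} from reaching the parts of very large index. For those parts it is enough to round both sizes and indices geometrically, an idea that is also used in \cite{GJL}.

\begin{lemma}\label{lem:rough}
Let $1\leq a<b$ be integers, let $\rho>1$, and put $K=\lceil\log b/\log\rho\rceil$. There is a family of at most $8^K$ nonnegative integer sequences $(g_i)_{a<i\leq b}$ such that, for every partition $x$ with $|x|\leq X$, some member satisfies $g_i\geq x_i$ for $a<i\leq b$ and
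\[\sum_{a<i\leq b}(g_i-x_i)\leq\frac{2(\rho^2-1)}{\log(a+1)}V(x)+\frac Xb.\]
\end{lemma}

\begin{proof}
Consider the nonincreasing functions $y$ on $(a,a\rho^K]\supseteq(a,b]$ that are constant on each interval $(a\rho^j,a\rho^{j+1}]$ and take values in $\{X\rho^{-t}:t=0,\ldots,2K\}$. There are $\binom{3K}{K}\leq8^K$ of them. Our family consists of the corresponding sequences $g_i=\lfloor y(i)\rfloor$.

Given $x$, write $x(s)=x_{\lceil s\rceil}$. On $(a\rho^j,a\rho^{j+1}]$, let $y$ take the least permitted value that is at least $x(a\rho^j)$. Then $g_i\geq x_i$, and $y(s)\leq\rho\,x(\max\{a,s/\rho\})+X/b^2$. Consequently,
\[\sum_{a<i\leq b}g_i\leq\int_a^by(s)\,ds\leq\rho(\rho-1)ax_a+\rho^2\sum_{a<i\leq b}x_i+\frac Xb.\]
The sum in the statement is therefore at most $(\rho^2-1)\left(ax_a+\sum_{i>a}x_i\right)+X/b$. To finish, note that the last bound in \eqref{eq:v} gives $V(x)\geq\frac12\log(a+1)\left(ax_a+\sum_{i>a}x_i\right)$.
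\end{proof}

We now combine the two lemmas. The size of the family is added to the size of the table because our decoder will spend that many positions on naming the table.

\begin{proposition}\label{prop:tables}
Let $d\geq2$, and suppose that $S$ is sufficiently large and
\[\min\left\{\log L,\ \log\left(\frac{\log d}{\log L}\right)\right\}\leq S\leq\log L.\]
There is a nonempty family $\G$ of tables such that every partition $x$ with at most $d$ parts and $X/2<|x|\leq X$ is covered by some $g\in\G$ with
\[|\G|+|g|\leq|x|+(1+6\varepsilon)\frac SLV(x).\]
\end{proposition}

\begin{proof}
Write $\ell=\log L$, and put
\[a_0=\lfloor\exp(L/\ell^{9/8})\rfloor,\qquad a=\min\{d,a_0\},\qquad R=(1-\varepsilon)L/S.\]
Then $(1-\varepsilon)L/\ell\leq R\leq L$, so $\log(a+1)=o(R)$ and $\log R=(1+o(1))\ell$. We apply Lemma~\ref{lem:sharp} to the first $a$ entries of $x$. Since $a\leq\min\{d,X\}$, the hypothesis implies that $\log(\log a/\ell)\leq S$. Using \eqref{eq:v} and the fact that $\int_0^1\log(1+2/t)\,dt<2$, we find that
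\begin{align*}
\log Z&\leq\sum_{1\leq h\leq R}\log\left(1+\frac{2R}h\right)+\sum_{R<h\leq a}\frac R{h(\log h-1)}\\
&\leq2R+R\left(\max\left\{0,\log\frac{\log a}{\log R}\right\}+o(1)\right)\leq R(S+3)=(1-\varepsilon+o(1))L.
\end{align*}
Thus $X^{1-\varepsilon+o(1)}$ tables suffice to cover the first $a$ entries, with waste at most
\[\frac{1+3\varepsilon}{1-\varepsilon}\cdot\frac SLV(x)\leq(1+5\varepsilon)\frac SLV(x).\]

If $d\leq a_0$, there is nothing more to cover. Otherwise $\log d\geq L/\ell^{9/8}$, which forces $S=(1+o(1))\ell$. In this case, let $b=\lfloor\exp(L/\ell^{1/2})\rfloor$. Apply Lemma~\ref{lem:rough} to the indices in $(a,b]$ with $\rho=\exp(\ell^{-1/4})$, and to the indices in $(b,X]$ with $\rho=\ell^{1/8}$. The two values of $K$ are $O(L/\ell^{1/4})$ and $O(L/\log\ell)$, so both families have size $X^{o(1)}$. We concatenate the members of the three families in all possible ways. Since $V(x)\geq|x|\log2\geq X/3$, the additional waste is at most
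\[O\left(\frac{\ell^{7/8}+\ell^{3/4}}L\right)V(x)+\frac Xb+1=o\left(\frac SLV(x)\right).\]
In either case, $|\G|\leq X^{1-\varepsilon+o(1)}=o(V(x)/L)$, and the result follows.
\end{proof}

\section{$[d]$-trees}\label{sec:trees}

Throughout this section, $n$, $d$, $U$, and $\lambda$ are as in Theorem~\ref{thm:main}. We fix a sufficiently large constant $S_0$, depending only on $\varepsilon$, and we put $X_0=\lceil\exp(e^{S_0})\rceil$. We always assume that $\lambda\geq S_0$.

\subsection{Lower bounds}

Our goal here is the first inequality of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
If $\lambda$ is sufficiently large, then $\log(N_d(n)/n)\geq(1-7\varepsilon)\lambda(U-\lambda/2)$.
\end{theorem}

We start by making precise the analogy between decoders and supertrees. Let $D$ be a decoder with label set $\Omega$, and let $A\subseteq\Omega$. Say that a tree \emph{fits in $A$} if its vertices can be labeled with elements of $A$, and the child edges at each vertex can be given distinct integer ports, so that \eqref{eq:routing} holds whenever $u'$ is a proper descendant of $u$. Every tree that $D$ routes fits in $\Omega$, and a tree that fits in $A$ fits in every superset of $A$.

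A label $z$ divides $A$ into \emph{$z$-classes}, namely the nonempty sets of the form $\{z'\in A:D(z,z')=p\}$. If a tree fits in $A$ and its root has label $z$, then the subtrees of the root fit in pairwise distinct $z$-classes. The $z$-classes therefore act as the slots at the root of a supertree, and there are at most $|A|$ lists of slots to choose from.

We now define random trees $T_X$ recursively. If $X<X_0$, then $T_X$ is a root with $X_0$ leaf children. If $X\geq X_0$, let $S=\min\{\lambda,\log L\}$, which is at least $S_0$. Sample the partition $x$ from Proposition~\ref{prop:hard}, and attach to a new root an independent copy of $T_{x_i}$ for each part $x_i$. By properties (a) and (b) of $x$, the root has at least $2$ and at most $e^{k_1}$ children, with $k_1$ as in \eqref{eq:parameters}.

\begin{proposition}\label{prop:nofit}
For every decoder and every set $A$ of fewer than $X$ labels, the probability that $T_X$ fits in $A$ is at most $X^{-\varepsilon}$.
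\end{proposition}

\begin{proof}
We use induction on $X$. If $X<X_0$, the probability is $0$, because $A$ cannot be divided into $X_0$ nonempty classes. Suppose that $X\geq X_0$, and fix $z\in A$. We will bound the probability that the subtrees of the root fit in pairwise distinct $z$-classes.

Call the $i^{\text{th}}$ subtree \emph{exceptional} if it fits in some $z$-class with fewer than $x_i$ labels. Condition on $x$. Starting with the $z$-classes of size less than $x_i$, repeatedly merge two sets of size less than $x_i/2$. We end with at most $2X/x_i+1\leq3e^{k_1}$ sets, each of size less than $x_i$, and an exceptional subtree fits in one of them. By the induction hypothesis, the $i^{\text{th}}$ subtree is exceptional with probability at most $3e^{k_1}x_i^{-\varepsilon}\leq3e^{2k_1}X^{-\varepsilon}$. These events are independent given $x$, and there are at most $e^{k_1}$ of them. Let $t=\lceil4/\varepsilon\rceil$. By \eqref{eq:small}, the probability that at least $t$ subtrees are exceptional is at most
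\[\left(3e^{3k_1}X^{-\varepsilon}\right)^t\leq X^{-\varepsilon t/2}\leq X^{-2}.\]

Let $g$ be the partition whose parts are the sizes of the $z$-classes together with $t$ extra parts equal to $\lfloor X/L^2\rfloor$. This partition is not random, and $|g|\leq X+X/L$. Suppose that the subtrees fit in distinct $z$-classes and that fewer than $t$ of them are exceptional. Matching the exceptional subtrees to the extra parts, and the other subtrees to their classes, shows that $x\subseteq g$. By Proposition~\ref{prop:hard}(c), this has probability at most $X^{-1-2\varepsilon}$.

A union bound over $z$ now shows that $T_X$ fits in $A$ with probability at most $X(X^{-2}+X^{-1-2\varepsilon})\leq X^{-\varepsilon}$.
\end{proof}

Although $T_X$ usually needs at least $X$ labels, it has far fewer than $X$ vertices. For real $y\geq e$, define
\[F(y)=\exp\left((1-6\varepsilon)\int_1^{\log y}\frac{\min\{\lambda,\log s\}}s\,ds\right),\]
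and let $F(y)=1$ for $0<y<e$. Put $C=X_0\exp(S_0^2/2)$; this constant depends only on $\varepsilon$.

\begin{proposition}\label{prop:size}
Every outcome of $T_X$ has fewer than $2CX/F(X)$ vertices, and each of its vertices has at most $\max\{X_0,(\log X)^{2e^{(1-\varepsilon)\lambda}}\}$ children.
\end{proposition}

\begin{proof}
The second claim follows by induction from $e^{k_1}=L^{2e^{(1-\varepsilon)S}}$ and $S\leq\lambda$. Every nonleaf vertex has at least two children, so for the first claim it suffices to show that there are at most $CX/F(X)$ leaves. If $X<X_0$, this holds because $F(X)\leq\exp(S_0^2/2)$. Otherwise, consider a part $x_i$, and write $k=\log(X/x_i)\leq k_1$. By \eqref{eq:parameters} and \eqref{eq:small},
\[\log\frac{F(X)}{F(x_i)}\leq(1-6\varepsilon)\frac{Sk}{L-k_1}\leq\log(1+\gamma k).\]
By induction and Proposition~\ref{prop:hard}(b), the number of leaves is at most
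\[\sum_i\frac{Cx_i}{F(x_i)}\leq\frac C{F(X)}\sum_ix_i\left(1+\gamma\log\frac X{x_i}\right)\leq\frac{CX}{F(X)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a decoder that routes every $[d]$-tree with at most $n$ vertices and whose label set $\Omega$ has size $N_d(n)$. Let $X=N_d(n)+1$. If $X>n^2$, then $\log(N_d(n)/n)\geq e^U\geq U^2$, and we are done. Otherwise $\log\log X\leq2U$. Since $d=\exp(Ue^\lambda)$ and $\lambda$ is large, Proposition~\ref{prop:size} shows that $T_X$ is always a $[d]$-tree.

By Proposition~\ref{prop:nofit}, some outcome of $T_X$ does not fit in $\Omega$. That outcome must have more than $n$ vertices, so $n<2CX/F(X)$. In particular, $X>n/(2C)$. The integrand in the definition of $F$ lies between $0$ and $1$, so $F(X)\geq F(n/(2C))\geq F(n)/(2C)$. Therefore
\[N_d(n)\geq\frac X2\geq\frac{nF(n)}{8C^2}.\]
Because $\lambda\leq U$, we have $\log F(n)=(1-6\varepsilon)\lambda(U-\lambda/2)$. By \eqref{eq:mainterm}, the constant $\log(8C^2)$ is at most $\varepsilon\lambda(U-\lambda/2)$ when $\lambda$ is large.
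\end{proof}

The same bound holds for a decoder that is only required to route the $[d]$-trees with exactly $n$ vertices. Indeed, a smaller tree can be extended to $n$ vertices by hanging a path from a leaf, and it fits in $\Omega$ whenever its extension does.

\subsection{Upper bounds}

We now build a decoder from the tables of Proposition~\ref{prop:tables}. As in the noncontiguous supertrees of \cite{DKS}, we follow a spine through the largest subtrees and place the remaining subtrees in reserved slots. The slots will be intervals of integers, arranged as in \cite{GJL}. That arrangement in turn takes the rounded interval lengths from \cite{DKR}, and it takes from \cite{ADK} the device of storing data in the low-order digits of a position.

For $s\geq e^{S_0}$, let
\[S(s)=\min\left\{\log s,\ \lambda+\max\left\{0,\log\frac U{\log s}\right\}\right\}\qquad\text{and}\qquad\theta(s)=(1+6\varepsilon)\frac{S(s)}s.\]
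For $0\leq s<e^{S_0}$, let $\theta(s)=6X_0$. The function $\theta$ is positive and nonincreasing. We claim that for every integer $j\geq0$ there is a nonempty finite family $\G_j$ of tables such that every partition $x$ with at most $d$ parts and $2^{j-1}<|x|\leq2^j$ is covered by some $g\in\G_j$ with
\begin{equation}\label{eq:tables}
|\G_j|+|g|\leq\sum_ix_i\bigl(1+\theta(j\log2)\log(i+1)\bigr).
\end{equation}
To see this, let $X=2^j$. If $L\geq e^{S_0}$, then Proposition~\ref{prop:tables} applies with $S=S(L)\geq S_0$, since $\log(\log d/\log L)=\lambda+\log(U/\log L)$. Otherwise we take the single table with $X$ entries equal to $X$, for which $1+X^2\leq6X_0V(x)$. We also let $\G_*$ be the family containing only the empty table. Number the members of each $\G_j$ by the residues modulo $|\G_j|$.

Let $\eta=1/\log_2n$, and for positive integers $m$ define
\[G(m)=4(1+\eta)^{\log_2m}\exp\left(\int_0^{\log m}\theta(s)\,ds\right)\qquad\text{and}\qquad\sigma(m)=\lfloor mG(m)\rfloor.\]
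Both functions are increasing, and $\sigma(m)\geq4m$. Our labels are the triples $(p,j,t)$ with
\[p\in\{1,\ldots,\sigma(n)\},\qquad j\in\{*,0,1,\ldots,\lceil\log_2\sigma(n)\rceil\},\qquad t\in\{0,1,\ldots,\lceil\log_{1+\eta}\sigma(n)\rceil\}.\]
We call $p$ the \emph{position} of the label. Its \emph{range} is the set of integers in $[p,p+(1+\eta)^t)$, and its \emph{table} is the member $g$ of $\G_j$ numbered by the residue of $p$. Given this label and a second label with position $p'$, the decoder $D^*$ applies the first of the following rules that is relevant:
\begin{enumerate}
\item If $p'=p$ or $p'$ is outside the range, return $0$.
\item If $g_1+\cdots+g_{i-1}<p'-p\leq g_1+\cdots+g_i$ for some $i\geq1$, return $i+1$.
\item If $p'-p>|g|$, return $1$.
\end{enumerate}

\begin{theorem}\label{thm:construction}
Let $T$ be a $[d]$-tree with $m\leq n$ vertices, and let $I$ be a set of $\sigma(m)$ consecutive integers in $\{1,\ldots,\sigma(n)\}$. Then $D^*$ routes $T$ using labels whose positions are distinct and whose ranges are contained in $I$.
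\end{theorem}

\begin{proof}
We use induction on $m$. Starting at the root and repeatedly moving to a child with a largest subtree, we obtain a path to a leaf, which we call the \emph{spine}. The subtrees rooted at the remaining children of the spine vertices are the \emph{side subtrees}.

Consider a spine vertex $u$ whose side subtrees have sizes $m_1\geq m_2\geq\cdots$. Give port $1$ to the edge leading down the spine, if there is one, and port $i+1$ to the edge leading to the $i^{\text{th}}$ side subtree. If $u$ has no side subtrees, let $j=*$ and let $g$ be the empty table. Otherwise let $x_i=\sigma(m_i)$, choose $j$ with $2^{j-1}<|x|\leq2^j$, and choose $g\in\G_j$ covering $x$ and satisfying \eqref{eq:tables}. In both cases, put $b(u)=|\G_j|+|g|$.

We first check that there is enough room. By the choice of the spine, $(i+1)m_i\leq m$. We also have $(i+1)m_i\leq ix_i\leq2^j$. Since $\theta$ is nonincreasing, it follows that
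\[G(m)\geq G((i+1)m_i)\geq(1+\eta)G(m_i)\bigl(1+\theta(j\log2)\log(i+1)\bigr).\]
If $u$ has side subtrees, then \eqref{eq:tables} gives $(1+\eta)b(u)\leq G(m)\sum_im_i$. If it has none, then $b(u)=1$. As $G(m)\geq4$, in both cases $(1+\eta)b(u)\leq G(m)(1+\sum_im_i)-1$. Let $B$ be the sum of $b(u)$ over the spine. Then
\begin{equation}\label{eq:room}
(1+\eta)B\leq mG(m)-1\leq\sigma(m).
\end{equation}

Let $p_0=\min I$. Divide the integers in $[p_0,p_0+B)$ into consecutive blocks, one of length $b(u)$ for each spine vertex $u$, in order from the root down. Choose the position $p$ of $u$ among the first $|\G_j|$ integers of its block so that its residue is the number of $g$. The \emph{slots}
\[(p+g_1+\cdots+g_{i-1},\ p+g_1+\cdots+g_i]\]
are then disjoint and lie in the block. The $i^{\text{th}}$ slot contains $g_i\geq\sigma(m_i)$ integers, so by induction we can label the $i^{\text{th}}$ side subtree with all of its ranges inside that slot.

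Finally, let $t\geq0$ be the least integer with $(1+\eta)^t\geq p_0+B-p$, and give $u$ the label $(p,j,t)$. This is a permitted label because $|x|$ and $p_0+B-p$ are both at most $B\leq\sigma(n)$. Its range lies in $I$ because, by \eqref{eq:room},
\[p+(1+\eta)^t\leq p+(1+\eta)(p_0+B-p)\leq p_0+(1+\eta)B\leq p_0+\sigma(m).\]

The positions are distinct by construction, and it remains to verify \eqref{eq:routing}. Suppose first that the source $u$ is on the spine. A destination that is not a descendant of $u$ has its position in an earlier block, so $D^*$ returns $0$. A proper descendant has its position in $(p,p_0+B)$, hence in the range of $u$. This position lies in the $i^{\text{th}}$ slot if the destination is in the $i^{\text{th}}$ side subtree of $u$, and otherwise it lies in a later block. Thus $D^*$ returns $i+1$ or $1$, as required. Now suppose that the source is in a side subtree. Destinations in the same side subtree are handled by induction. Every other destination has its position outside the slot of that subtree, so $D^*$ correctly returns $0$.
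\end{proof}

Counting the labels of $D^*$ gives the second inequality of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:upper}
If $\lambda$ is sufficiently large, then $\log(N_d(n)/n)\leq(1+7\varepsilon)\lambda(U-\lambda/2)$.
\end{corollary}

\begin{proof}
The substitution $r=\log s$ yields
\begin{align*}
\int_0^{\log n}\theta(s)\,ds&\leq6X_0e^{S_0}+(1+6\varepsilon)\int_0^U\left(\min\{r,\lambda\}+\log\frac Ur\right)dr\\
&=(1+6\varepsilon)\lambda(U-\lambda/2)+O(U).
\end{align*}
Since $(1+\eta)^{\log_2n}\leq e$, the last expression also bounds $\log(\sigma(n)/n)$. In particular, $\log\sigma(n)=O(\log n)$, so there are $O(\log n)$ choices for $j$ and $O(\log^2n)$ choices for $t$. Theorem~\ref{thm:construction} now gives $N_d(n)=O(\sigma(n)\log^3n)$, whence
\[\log\frac{N_d(n)}n\leq(1+6\varepsilon)\lambda(U-\lambda/2)+O(U).\]
By \eqref{eq:mainterm}, the error term is at most $\varepsilon\lambda(U-\lambda/2)$ when $\lambda$ is large.
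\end{proof}

Since $\varepsilon$ can be taken arbitrarily small, Theorem~\ref{thm:lower} and Corollary~\ref{cor:upper} together prove Theorem~\ref{thm:main}.

\section{Conclusions}

Theorem~\ref{thm:main} gives the asymptotics of the second-order term for routing in $[d]$-trees whenever $d$ grows faster than every power of $\log n$. For smaller $d$, it gives only the bound $O(\log\log n)$. In that range the cost of recognizing descendants is no longer negligible next to the cost of the tables.

\begin{question}
Fix $c>0$, and let $d=\lfloor(\log n)^c\rfloor$. Is there a number $\kappa(c)$ such that $N_d(n)=n(\log n)^{\kappa(c)+o(1)}$? If so, how does it depend on $c$?
\end{question}

If these numbers exist, then Theorem~\ref{thm:main} shows that $\kappa(c)=(1+o(1))\log c$ as $c\to\infty$.

The tables in Lemma~\ref{lem:sharp} can be found by exhaustive search, so $D^*$ is computable, but we have no short description of it. By contrast, the labels of length $\log_2n+O((\log\log n)^2)$ in \cite{GJL} can be decoded in polylogarithmic time.

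\begin{question}
Can the label length in {\upshape(I)} be attained by a scheme that encodes in polynomial time and decodes in time polylogarithmic in $n$, without precomputed data?
\end{question}

\begin{thebibliography}{99}

\bibitem{AEPV} M. Albert, M. Engen, J. Pantone, and V. Vatter, Universal layered permutations. \emph{Electron. J. Combin.} \textbf{25} (2018).

\bibitem{AD} D. Aldous and P. Diaconis, Hammersley's interacting particle process and longest increasing subsequences. \emph{Probab. Theory Related Fields} \textbf{103} (1995), 199--213.

\bibitem{ABR} S. Alstrup, P. Bille, and T. Rauhe, Labeling schemes for small distances in trees. \emph{SIAM J. Discrete Math.} \textbf{19} (2005), 448--462.

\bibitem{ADK} S. Alstrup, S. Dahlgaard, and M. B. T. Knudsen, Optimal induced universal graphs and adjacency labeling for trees. \emph{Proc. FOCS} (2015); arXiv:1504.02306.

\bibitem{DKR} S. Dahlgaard, M. B. T. Knudsen, and N. Rotbart, A simple and optimal ancestry labeling scheme for trees. \emph{Proc. ICALP} (2015); arXiv:1407.5011.

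\bibitem{DKS} C. Defant, N. Kravitz, and A. Sah, Supertrees. arXiv:1908.03197 (2019).

\bibitem{FG} P. Fraigniaud and C. Gavoille, Routing in trees. \emph{Proc. ICALP} (2001), 757--772.

\bibitem{FK} P. Fraigniaud and A. Korman, An optimal ancestry labeling scheme with applications to XML trees and universal posets. \emph{J. ACM} \textbf{63} (2016); arXiv:1611.02589.

\bibitem{Fristedt} B. Fristedt, The structure of random partitions of large integers. \emph{Trans. Amer. Math. Soc.} \textbf{337} (1993), 703--735.

\bibitem{GJL} P. Gawrychowski, W. Janczewski, and J. {\L}opusza\'nski, Shorter labels for routing in trees. \emph{Proc. SODA} (2021); arXiv:2003.06691.

\bibitem{GL} M. K. Goldberg and E. M. Livshits, On minimal universal trees. \emph{Math. Notes} \textbf{4} (1968), 713--717.

\bibitem{KNR} S. Kannan, M. Naor, and S. Rudich, Implicit representation of graphs. \emph{SIAM J. Discrete Math.} \textbf{5} (1992), 596--603.

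\bibitem{Li} H. Li, A tight second-order lower bound for routing labels in trees. arXiv:2610.00310 (2026).

\bibitem{Shannon} C. E. Shannon, Coding theorems for a discrete source with a fidelity criterion. \emph{IRE Nat. Conv. Rec.}, Part 4 (1959), 142--163.

\bibitem{TZ} M. Thorup and U. Zwick, Compact routing schemes. \emph{Proc. SPAA} (2001), 1--10.

\end{thebibliography}

\end{document}
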